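\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\begin{document}

\begin{center}
{\LARGE\bf The $\rho$ and $\omega$ poles of the weak radiative pion vertex\\[4pt] and the $\tau^-\to\pi^-\nu_\tau\ell^+\ell^-$ branching ratios}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the branching ratios of the $\tau^-\to\pi^-\nu_\tau\ell^+\ell^-$ decays ($\ell=e,\mu$) with smaller uncertainties than previous calculations. For arbitrary form factors, we write the double-differential rate in closed form as a sum of four squares and a non-negative QED remainder. The muon mode is dominated by the $\omega$ and $\rho$ poles in the lepton-pair mass, whose residues we take from the measured $\tau\to\omega\pi\nu_\tau$ and $\tau\to3\pi\nu_\tau$ rates. The electron mode also depends on the $a_1\to\pi\gamma$ amplitude, which we fix with the partial branching ratio measured by Belle. We obtain
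$BR(\tau^-\to\pi^-\nu_\tau e^+e^-)=(2.17\pm0.12)\cdot10^{-5}$ and
$BR(\tau^-\to\pi^-\nu_\tau\mu^+\mu^-)=(5.4\pm1.0)\cdot10^{-6}$.
The errors, which include estimates of the dependence on the resonance parametrization, are about 3.5 and 6 times smaller than those of the latest Resonance Chiral Theory analysis.
\end{abstract}

\noindent PACS: 13.35.Dx, 12.40.Vv, 13.40.Gp\\
Keywords: Hadronic tau decays, Lepton-pair production, Vector meson dominance.

\section{Introduction}\label{Intro}

The main hadronic decays of the $\tau$ lepton have been measured at the percent level \cite{Pich}. Besides testing QCD, these measurements constrain the rare modes in which a neutral vector meson is replaced by a photon or a lepton pair. Such modes probe the electroweak structure of hadrons, and they are backgrounds in searches for lepton flavour violation.

Here we consider the $\tau^-\to\pi^-\nu_\tau\ell^+\ell^-$ decays, which are governed by the $\gamma^*W^*\pi$ vertex. We call their branching ratios $B_e$ and $B_\mu$. Guevara, L\'opez Castro and Roig \cite{GLR13} first computed them in Resonance Chiral Theory ($R\chi T$) \cite{RChT} and found $B_e=(1.7^{+1.1}_{-0.3})\cdot10^{-5}$ and $B_\mu\in[0.3,10]\cdot10^{-6}$. Belle \cite{Belle} then observed the electron mode. For $M_{\pi ee}>1.05$ GeV it measured
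\begin{equation}\label{belle}
B_e^{>}=(5.90\pm0.53\pm0.85\pm0.11)\cdot10^{-6},
\end{equation}
and it set the limit $B_\mu<1.14\cdot10^{-5}$ at 90\% CL. Its extrapolation of eq.~(\ref{belle}) to the full phase space ranges from $1.5\cdot10^{-5}$ to $3.0\cdot10^{-5}$, depending on the mechanism assumed. The most recent calculation we know of \cite{GLR22} adds flavour breaking to $R\chi T$ and fits the Belle data. It gives
\begin{equation}\label{old}
B_e=(2.41\pm0.40\pm0.12)\cdot10^{-5},\qquad B_\mu=(9.15\pm3.25\pm5.12)\cdot10^{-6}.
\end{equation}

In those works the hadronic amplitudes are built from Lagrangian couplings, whose errors are amplified in the rates. We shall see that the rates depend mainly on three quantities that are close to data: the $\omega\pi$ residue, the $\rho\pi$ residue and the axial amplitude for a real photon. The first two are known from hadronic $\tau$ decays and almost determine $B_\mu$. The third matters mostly for electrons, and eq.~(\ref{belle}) fixes it.

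Several of our tools are standard. They are the conversion formula of Kroll and Wada \cite{KW}, the use of the hadronic rest frame \cite{KM}, vector meson dominance \cite{Landsberg} and the line shapes of K\"uhn and Santamar\'{\i}a \cite{KS}. The real-photon decay was studied in Refs.~\cite{DF,GR}. Decker and Finkemeier \cite{DF} already used these line shapes and related the axial form factor to $\Gamma(a_1\to\pi\gamma)$. The new elements are the closed form of the rate for a virtual photon, the normalization of both poles to hadronic data, and the resulting branching ratios.

Sec.~\ref{Rate} gives the decay rate, which is exact at lowest order in $\alpha$. The form factors are parametrized in Sec.~\ref{FF} and normalized in Sec.~\ref{Constraints}. Sec.~\ref{Pheno} contains the numerical results and their errors, and Sec.~\ref{Concl} our conclusions. The helicity amplitudes are derived in the appendix.

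\section{Matrix element and decay rate}\label{Rate}

We start from $\tau^-(p_\tau)\to\nu_\tau(q)\pi^-(p)\gamma^*(k,\epsilon)$. We write $M=M_\tau$, $m=m_\pi$, $F=92.2$ MeV and
\begin{equation}
P=p+k,\qquad t=P^2=W^2,\qquad s=k^2,\qquad z=t/M^2,\qquad D=2p_\tau\cdot k-s .
\end{equation}
The general amplitude \cite{GLR13,BEG} is
\begin{align}
\mathcal M&=-ieG_FV_{ud}\,\bar u(q)(1+\gamma_5)\left\{FM\left[\frac{2p\cdot\epsilon^*}{t-m^2}-\frac{2p_\tau\cdot\epsilon^*-\slashed k\slashed\epsilon^*}{D}\right]+\slashed H\right\}u(p_\tau),\label{amp}\\
H^\mu&=H_V^\mu+a\left[(P\cdot k)\,\epsilon^{*\mu}-(p\cdot\epsilon^*)\,k^\mu\right]+s\left[A_2\,\epsilon^{*\mu}-A_4\,(p\cdot\epsilon^*)P^\mu\right].
\end{align}
The square bracket in eq.~(\ref{amp}) is the inner bremsstrahlung ($IB$), and $H^\mu$ is the structure-dependent part. The vector term $H_V^\mu$ is proportional to $v\,\varepsilon^{\mu\nu\rho\sigma}\epsilon^*_\nu k_\rho p_\sigma$. The form factors $v$, $a$, $A_2$ and $A_4$ depend on $t$ and $s$, and $a$ equals $-2F_A$ in the notation of Ref.~\cite{GLR13}.

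In the rest frame of $P$ the photon, $\tau$ and neutrino energies and the photon momentum are
\begin{equation}
k_0=\frac{t+s-m^2}{2W},\qquad E=\frac{M^2+t}{2W},\qquad q_0=\frac{M^2-t}{2W},\qquad \kappa=\sqrt{k_0^2-s}.
\end{equation}
Take $\vec k$ along the third axis. A transverse photon gives $H^\mu=H_\pm\epsilon_\pm^{*\mu}$ and a longitudinal one gives $H^\mu=(H_S,0,0,H_0)$, where
\begin{equation}\label{hel}
H_\pm=aWk_0+sA_2\pm vW\kappa,\qquad H_0=\sqrt s\,(aW+A_2k_0),\qquad H_S=\sqrt s\,\kappa\,(A_2-tA_4).
\end{equation}
The first relation fixes our normalization and sign of $v$. With it, both $v(0,0)$ and $a(0,0)$ are positive, as in Refs.~\cite{BEG,Fink}.

The lepton pair enters through the factor \cite{KW} $\alpha\rho_\ell\,ds/(3\pi s)$. Here $\rho_\ell=\beta(3-\beta^2)/2$ with $\beta=\sqrt{1-4m_\ell^2/s}$, and $\rho_\ell=0$ below threshold. Let $B_0=G_F^2|V_{ud}|^2F^2M^3/(8\pi\Gamma_\tau)=0.108$ and $w=(M^2+2t)/3$. In the appendix we show that
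\begin{equation}\label{master}
\frac{d^2B_\ell}{dt\,ds}=\frac{B_0\alpha^2}{12\pi^2}\,\frac{\rho_\ell}{s}\,\frac{(1-z)^2\,2W\kappa}{F^2M^2t^2}
\left[w\sum_{\lambda=\pm,0}|H_\lambda-h_\lambda|^2+M^2|H_S-h_S|^2+R\right].
\end{equation}
The functions $h_\lambda$, $h_S$ and $R\ge0$ are real and independent of the form factors. With $d=2q_0\kappa$ and $\zeta=(2Ek_0-s)/d$,
\begin{align}
h_\pm&=\frac{FM^2W}{wd}\left[(k_0\mp\kappa)(Q_0\pm Q_1)+\tfrac23q_0(Q_0-Q_2)\right],\nonumber\\
h_0&=\frac{FM^2W\sqrt s}{wd}\left[Q_0+\frac{2E-k_0}{\kappa}\,Q_1\right],\label{h}\\
h_S&=-FW\sqrt s\left[\frac{(2E-k_0)Q_0+\kappa Q_1}{\kappa d}-\frac{2W-k_0}{\kappa(t-m^2)}\right].\nonumber
\end{align}
The Legendre functions are $Q_0=\frac12\ln\frac{\zeta+1}{\zeta-1}$, $Q_1=\zeta Q_0-1$ and $Q_2=(3\zeta Q_1-Q_0)/2$. The remainder $R$ is given in eq.~(\ref{R}).

Eq.~(\ref{master}) replaces the five-dimensional integration of Refs.~\cite{GLR13,GLR22} by a two-dimensional one. It shows that the vector--axial interference vanishes at every $(t,s)$, because it has opposite signs in $|H_+|^2$ and $|H_-|^2$. It also shows that the term in $R$ is a lower bound on the spectrum. This bound is pointwise optimal, since eq.~(\ref{hel}) can be inverted for $s,\kappa>0$.

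The superscripts $<$ and $>$ will denote the regions $W<1.05$ GeV and $W>1.05$ GeV. For any contribution and either region we define $Y(s)$ by
\begin{equation}\label{Y}
B_\ell=\int_0^\infty\frac{ds}{s}\,\rho_\ell(s)\,Y(s).
\end{equation}
The function $Y$ is the same for both leptons, and $3\pi Y(0)/\alpha$ is the corresponding real-photon branching ratio. The weights have the primitives
\begin{equation}\label{prim}
\int\rho_\ell\,ds=s\beta^3,\qquad \int\rho_\ell\,\frac{ds}{s}=\ln\frac{1+\beta}{1-\beta}-2\beta+\frac{\beta^3}{3}.
\end{equation}
At large $s$ they tend to $s-6m_\ell^2$ and $\ln(s/m_\ell^2)-5/3$. Whenever $Y(0)$ is finite, it follows that
\begin{equation}\label{sumrule}
B_e-B_\mu=Y(0)\ln\frac{m_\mu^2}{m_e^2}+\int_0^\infty ds\,(\rho_e-\rho_\mu)\,\frac{Y(s)-Y(0)}{s}.
\end{equation}
The measure $(\rho_e-\rho_\mu)\,ds$ is positive and has total weight $6(m_\mu^2-m_e^2)=0.067$ GeV$^2$. Two thirds of it lies below the muon threshold, while the logarithm equals $10.66$. The real-photon amplitude is therefore strongly enhanced in the electron mode, whereas the vector meson poles contribute equally to both modes.

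We drop the terms containing $H_S$, which conservation of the axial current makes of order $m^2/t$. Everything except the pure $IB$ term is then
\begin{equation}\label{YSD}
Y(s)=\frac{C}{F^2}\int dt\,\Omega\,\frac{2W\kappa}{t^2}\sum_{\lambda=\pm,0}\left(|H_\lambda|^2-2h_\lambda\,{\rm Re}\,H_\lambda\right),
\end{equation}
with $\Omega=(1-z)^2(1+2z)$ and $C=B_0\alpha^2/(36\pi^2)=1.619\cdot10^{-8}$.

\section{Structure-dependent form factors}\label{FF}

From here on the results depend on a parametrization. We work in the isospin limit, where the $\rho^0$ pole in $s$ appears only in the axial form factors and the $\omega$ pole only in $v$. Dimensionful numbers are in GeV units.

We use the line shapes that were fitted to $e^+e^-\to\pi\pi$ and $\tau\to3\pi\nu_\tau$ data in Ref.~\cite{KS}. The pion form factor is
\begin{equation}
F_\pi(s)=\frac{BW_\rho(s)-0.145\,BW_{\rho'}(s)}{0.855},\qquad
BW_V(s)=\frac{M_V^2}{M_V^2-s-i\dfrac{\Gamma_V}{M_V}\dfrac{s\,\beta_\pi^3(s)}{\beta_\pi^3(M_V^2)}},
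\end{equation}
where $\beta_\pi=\sqrt{1-4m^2/s}$, $(M_\rho,\Gamma_\rho)=(0.773,0.145)$ and $(M_{\rho'},\Gamma_{\rho'})=(1.370,0.510)$. The $a_1$ line shape is
\begin{equation}
f(t)=\frac{M_A^2}{M_A^2-t-iM_A\Gamma_A\,g(t)/g(M_A^2)},\qquad (M_A,\Gamma_A)=(1.251,0.599).
\end{equation}
With $\Delta=t-9m^2$, the three-pion phase-space function is
\begin{equation}\label{g}
g(t)=\begin{cases}4.1\,\Delta^3\,(1-3.3\,\Delta+5.8\,\Delta^2),&9m^2<t<(M_\rho+m)^2,\\
1.623\,t+10.38-9.32/t+0.65/t^2,&t>(M_\rho+m)^2.\end{cases}
\end{equation}

In the decay region we write the axial form factors as
\begin{equation}\label{axial}
a=a_0\,f(t)\left(1+\xi\,\frac{t}{M_A^2}\right),\qquad sA_2=-2F\,n(s)\,[F_\pi(s)-1]\,f(t),
\end{equation}
with $n(s)=1-(1-n_\rho)s/M_\rho^2$. The constant $a_0=0.0603$ follows from the axial form factor of radiative pion decay, $\sqrt2\,ma_0=0.0119$ \cite{PDG}. At $t=s=0$, eq.~(\ref{axial}) reproduces the $O(p^4)$ chiral amplitude \cite{BEG}.

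There are two real parameters. The first, $n_\rho$, sets the residue of the $\rho$ pole. This residue has the same Lorentz structure as the $\rho\pi$ amplitude of Ref.~\cite{KS}, in line with the $S$-wave dominance seen by CLEO \cite{CLEO}. The second, $\xi$, sets the real-photon amplitude at the $a_1$ peak and leaves the $\rho$ residue unchanged. For $\xi=0$ and $s=0$ we recover the parametrization of Ref.~\cite{DF}.

For the vector form factor we take
\begin{equation}\label{vector}
v=v_0\,f_V(t)\,\frac{M_\omega^2}{M_\omega^2-s-iM_\omega\Gamma_\omega},\qquad v_0=\frac1{8\pi^2F},
\end{equation}
where $v_0$ is given by the chiral anomaly. Since the $\omega$ is narrow, its squared propagator splits into a $\delta$ function and a finite part. We call these the peak and off-peak contributions. For the off-peak contribution below the cut we use $f_V=BW_\rho$. Above the cut, and for the peak, excited $\rho$ mesons are important, and we use
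\begin{equation}\label{fV}
|f_V|^2=\frac{K_V}{(t-M_\rho^2)^\gamma},\qquad\gamma=1\pm1 .
\end{equation}
This range extends from a constant to a pure $\rho$ tail. We take $f_V$ real and negative there, as on the $\rho$ tail. This phase only affects a small interference term.

\section{Constraints from hadronic $\tau$ decays}\label{Constraints}

The $\omega$ peak needs no model. It does not interfere with the axial amplitude, and its interference with $IB$ is negligible. With the values of Ref.~\cite{PDG}, it contributes to either mode
\begin{equation}\label{omega}
BR(\tau\to\omega\pi\nu_\tau)\,BR(\omega\to e^+e^-)=(1.95\pm0.06)\%\times(7.4\pm0.2)\cdot10^{-5}=(1.44\pm0.06)\cdot10^{-6}.
\end{equation}
This alone excludes the lower end of the interval for $B_\mu$ in Ref.~\cite{GLR13}. It is also more than twice the central value of the whole $VV$ term found there for muons.

By eq.~(\ref{YSD}), the same quantity equals
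\begin{equation}
\frac{Cv_0^2}{2F^2}\,\frac{\pi M_\omega}{\Gamma_\omega}\int\frac{dt}{t^2}\,\Omega\,(2W\kappa)^3|f_V|^2\Big|_{s=M_\omega^2}.
\end{equation}
For $\gamma=0,1,2$ this gives $K_V=1.19,\,1.40,\,1.39$. The fraction of the peak that lies below the cut is $2\%,\,5\%,\,12\%$, respectively.

The $\rho$ is broad, and the two $\rho^0\pi^-$ combinations in $\tau^-\to\pi^-\pi^-\pi^+\nu_\tau$ interfere. We therefore match amplitudes rather than multiply branching ratios. In the normalization of eq.~(\ref{amp}), where $J^\mu$ replaces $eH^\mu$, the $\rho\pi$ part of the three-pion current is
\begin{equation}\label{J}
J^\mu=\frac{2\sqrt N}{3F}\,f(t)\,j^\mu,\qquad j^\mu=F_\pi(s_{13})\,(p_1-p_3)^\mu_\perp+F_\pi(s_{23})\,(p_2-p_3)^\mu_\perp .
\end{equation}
Here $p_3$ is the $\pi^+$ momentum, $\perp$ denotes the part orthogonal to the total momentum, and $N=1$ in Ref.~\cite{KS}. Eq.~(\ref{g}) is a fit to $g(t)=-t^{-1}\int ds_{13}\,ds_{23}\;j\cdot j^*$. We checked its normalization at $t=1.5$. The direct and interference terms give $6.5$ and $0.4$, and eq.~(\ref{g}) gives $6.9$.

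A spin-one current contributes $dB/dt=B_0\Omega\,(6\pi F^2t)^{-1}\int d\Phi\,(-J\cdot J^*)$. Using $d\Phi=ds_{13}ds_{23}/(128\pi^3t)$ and a factor $1/2$ for identical pions, we find
\begin{equation}\label{3pi}
BR(\tau\to3\pi\nu_\tau)_{\rho\pi}=\frac{NB_0}{3456\pi^4F^4}\int\frac{dt}{t}\,\Omega\,g\,|f|^2=N\times6.46\% .
\end{equation}
The integral is $14.55$, of which $4.1$ comes from below the cut.

Let $x$ be the ratio of eq.~(\ref{3pi}) to the measured branching ratio, $(8.99\pm0.05)\%$ \cite{PDG}, so that $N=1.39\,x$. The CLEO amplitude analyses, which include isoscalar isobars, give $x\simeq0.70$ \cite{CLEO}. Fits with $\rho\pi$ alone correspond to $x=1$. We cover both with
\begin{equation}
x=0.85\pm0.20 .
\end{equation}

At $s=M_\rho^2$, the resonant part of eq.~(\ref{axial}) and a single term of eq.~(\ref{J}) have the same tensor structure. The first is contracted with $e^2/s$ times the lepton current, and the second with the relative momentum of the pions. After the angular integration these currents give the weights $4s\rho_\ell/3$ and $s\beta_\pi^3/3$. The ratio of the two rates must equal the ratio of the $\rho$ partial widths. Hence
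\begin{equation}\label{match}
\frac{576\pi^2\alpha^2F^4\,n_\rho^2}{N\,M_\rho^4\,\beta_\pi^3(M_\rho^2)}=\frac{\Gamma(\rho\to e^+e^-)}{\Gamma(\rho\to\pi\pi)}=4.72\cdot10^{-5},
\end{equation}
which gives
\begin{equation}\label{nrho}
n_\rho^2=0.87\,x,\qquad n_\rho=0.86\pm0.10 .
\end{equation}

Current algebra provides an independent check. For a soft pion, the transverse amplitude is fixed by the difference of the vector and axial two-point functions \cite{DMO}. Saturating them with narrow resonances of decay constants $F_\rho$ and $F_{a_1}$ gives
\begin{equation}\label{soft}
H_\pm\big|_{t=s}=\frac sF\left[\frac{F_{a_1}^2}{M_A^2-s}-\frac{F_\rho^2}{M_\rho^2-s}\right].
\end{equation}
With $F_\rho=0.156$ from the electronic width, the $\rho$ residue requires $n_\rho\simeq0.855\,F_\rho^2/[2F^2f(M_\rho^2)]=0.76$. This agrees with eq.~(\ref{nrho}).

\section{Phenomenological analysis}\label{Pheno}

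Inserting eq.~(\ref{axial}) in eq.~(\ref{YSD}) gives the axial contribution, including its interference with $IB$, in the form $Y=C\,(U_0+\xi U_1+\xi^2U_2)$. Table~\ref{TabU} lists the coefficients.

All integrals in this paper were evaluated by hand. For Table~\ref{TabU} we used Gauss--Jacobi and Simpson rules in $t$, and interpolated some small terms between nodes. In $s$ we interpolate $Y$ linearly, so that $B_\ell=\sum_iw_i^\ell\,Y(s_i)$ with weights that follow from eq.~(\ref{prim}). We estimate the quadrature error of the sums at a few percent, well below the hadronic uncertainty. The table also gives the axial part of the lepton-pair spectrum, through $dB_\ell/ds=\rho_\ell Y/s$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c||r|r||r|r|r||r|r|r|}
\hline
$s$ & $w^e$ & $w^\mu$ & $U_0^<$ & $U_1^<$ & $U_2^<$ & $U_0^>$ & $U_1^>$ & $U_2^>$\\
\hline
0   &10.189&0.156&$-2.35$&$-0.55$&0.11&0.54&1.38&0.76\\
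0.1 &1.386&0.776&4.1&$-1.4$&0.14&0.76&$-0.25$&0.89\\
0.2 &0.523&0.509&10.1&$-2.4$&0.16&3.3&$-2.7$&1.00\\
0.3 &0.340&0.337&21.1&$-3.5$&0.17&12.9&$-6.3$&1.09\\
0.4 &0.253&0.251&45.2&$-4.7$&0.16&46.8&$-11.8$&1.16\\
0.5 &0.201&0.201&101&$-4.4$&0.14&172&$-15.1$&1.19\\
0.6 &0.167&0.167&104&1.5&0.10&314&10.4&1.20\\
0.7 &0.143&0.143&23.4&1.7&0.05&167&21.6&1.17\\
0.8 &0.125&0.125&1.3&0.2&0.01&80&17.3&1.13\\
0.9 &0.111&0.111&&&&40&12.0&0.98\\
1.0 &0.100&0.100&&&&21.5&8.3&0.85\\
1.1 &0.091&0.091&&&&12.4&5.9&0.72\\
1.2 &0.083&0.083&&&&7.3&4.1&0.59\\
\hline
rest&1&1&&&&0.7&0.6&0.12\\
\hline
\end{tabular}
\caption{The axial contribution for $n_\rho=0.86$. The last row is the extrapolated sum over the remaining nodes, with their weights included.}\label{TabU}
\end{table}

The off-peak vector contribution is controlled by its real-photon limit,
\begin{equation}\label{YV}
\frac{Y_V(0)}{C}=\frac{v_0^2}{2F^2}\int dt\,\Omega\,\frac{(t-m^2)^3}{t^2}\,|f_V|^2+\frac{v_0}{F}\int dt\;6\left(1-\frac{m^2}{t}\right)^2z\,(1-z+z\ln z)\,{\rm Re}f_V .
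\end{equation}
The two integrals are $4.03$ and $-0.02$ below the cut, and $1.31$ and $-0.63$ above it. Thus $Y_V^<(0)=7.2\cdot10^{-8}$ and $Y_V^>(0)=0.8\cdot10^{-8}$. The first value corresponds to a radiative branching ratio of $0.93\cdot10^{-4}$. It is within 20\% of $BR(\tau\to\rho\nu_\tau)\,BR(\rho\to\pi\gamma)=(1.15\pm0.13)\cdot10^{-4}$.

This contribution is small for muons, so we neglect the pion mass in its $s$ dependence. With $y=M_\omega^2/t$, partial fractions give
\begin{align}
K(t)&\equiv{\rm f.p.}\int_0^t\frac{ds}{s}\,\rho_\mu\,\frac{(1-s/t)^3}{(1-s/M_\omega^2)^2}\nonumber\\
&\simeq\ln\frac t{m_\mu^2}-\frac53-y^2-(1-y)^2\left[1+(1+2y)\ln\left|\frac{1-y}{y}\right|\right]-6m_\mu^2\left(\frac2{M_\omega^2}-\frac3t\right).
\end{align}
Its average is about $1.5$ below the cut and $2.4$ above it. We multiply $Y_V(0)$ by this average for muons. For electrons we add $10.66$ to the average, following eq.~(\ref{sumrule}).

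For the $IB$ totals we use the published QED values, $1.457\cdot10^{-5}$ for electrons \cite{GLR22} and $1.60\cdot10^{-7}$ for muons \cite{GLR13}. Their part above the cut follows from eq.~(\ref{IBreal}), which gives $Y_{IB}^>(0)=1.21\cdot10^{-8}$. We treat it with the same factor $K$. Changing $K$ by one unit would shift it by only $0.01\cdot10^{-6}$. Table~\ref{TabB} collects all the contributions.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l||r|r||r|r|}
\hline
&$B_e^<$&$B_e^>$&$B_\mu^<$&$B_\mu^>$\\
\hline
$IB$&14.41&0.16&0.13&0.03\\
$\omega$ peak&0.07&1.37&0.07&1.37\\
Vector, off peak&0.87&0.11&0.11&0.02\\
Axial, $\xi=0$&0.76&2.51&1.09&2.40\\
\hline
Sum at $\xi=0$&16.11&4.15&1.40&3.82\\
Coefficient of $\xi$&$-0.187$&0.239&$-0.083$&0.019\\
Coefficient of $\xi^2$&0.026&0.184&0.006&0.051\\
\hline
\end{tabular}
\caption{Contributions to the branching ratios, in units of $10^{-6}$.}\label{TabB}
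\end{table}

No lepton-pair data have been used so far. In units of $10^{-6}$ we have
\begin{equation}\label{poly}
B_\mu=5.22-0.064\,\xi+0.057\,\xi^2,\qquad B_e^>=4.15+0.239\,\xi+0.184\,\xi^2 .
\end{equation}
As eq.~(\ref{sumrule}) suggested, $B_\mu$ is much less sensitive to $\xi$ than $B_e^>$. Equating $B_e^>$ to eq.~(\ref{belle}), and including the hadronic errors described below, gives
\begin{equation}\label{xi}
\xi=2.5^{+0.9}_{-1.4}.
\end{equation}

There is a second root, $\xi=-3.8$, which we discard for two reasons. It reverses the sign of the $a_1$ residue with respect to $R\chi T$ \cite{GLR13,GR}. Moreover, eq.~(\ref{soft}) requires $H_\pm/f\simeq F_{a_1}^2/F>0$ at $t=s=M_A^2$. Our parametrization gives ${\rm Re}(H_\pm/f)\simeq0.094\,(1+\xi)+0.22$ there, which is $0.55$ for the first root and $-0.05$ for the second. This argument involves an extrapolation, so we also quote the effect of the other choice below.

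Eq.~(\ref{xi}) can be tested independently. At $t=M_A^2$, eqs.~(\ref{YSD}) and (\ref{3pi}) give the ratio of the $\pi\gamma$ spectrum to the sum of the two three-pion spectra:
\begin{equation}
\frac{\Gamma(a_1\to\pi\gamma)}{\Gamma(a_1\to3\pi)}\simeq1.16\cdot10^{-4}\,(1+\xi)^2=(1.4\pm0.9)\cdot10^{-3}.
\end{equation}
For a hadronic width of $0.42$ GeV this means $\Gamma(a_1\to\pi\gamma)=(0.6\pm0.4)$ MeV. The Primakoff measurement is $(0.64\pm0.25)$ MeV \cite{Ziel}. Had we used that measurement as input, we would have found $\xi\simeq2.6$ and predicted $B_e^>\simeq6.0\cdot10^{-6}$, in agreement with Belle.

We obtain $B_\mu$ from eq.~(\ref{poly}), and $B_e$ by adding our $B_e^<$ to the measured $B_e^>$:
\begin{equation}\label{result}
\boxed{\;B_e=(2.17\pm0.12)\cdot10^{-5},\qquad B_\mu=(5.4\pm1.0)\cdot10^{-6}.\;}
\end{equation}
The second root would give $2.31\cdot10^{-5}$ and $6.3\cdot10^{-6}$, which are shifts of about one standard error.

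Table~\ref{TabE} shows the error budget. Its entries were obtained as follows.
\begin{itemize}
\item Eq.~(\ref{belle}) is taken with its published errors.
\item The error from $x$ follows from the derivatives of the axial contribution with respect to $n_\rho$. They are $2.0\cdot10^{-6}$ below the cut and $5.7\cdot10^{-6}$ above it.
\item Replacing the linear $n(s)$ by a constant, or by $1-s^2/M_A^4$, changes the axial contributions to $B_\mu^<$ and $B_\mu^>$ by at most 7\%. To allow also for the shape in $t$ and for rescattering, we assign 25\% below the cut and 15\% above it.
\item The difference between the axial contributions to $B_e^<$ and $B_\mu^<$ comes mostly from the interference with $IB$, which depends on the shape of $a(t)$ \cite{Fink}. Our error covers the replacement of $a(t)$ by the constant $a_0$.
\item The vector errors cover the range of $\gamma$, the phase of $f_V$ and the 20\% difference noted after eq.~(\ref{YV}).
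\item We allow 2\% for higher-order QED and electroweak corrections.
\end{itemize}
These are estimates of model dependence and not rigorous bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l||c|c|}
\hline
Source&$B_e$&$B_\mu$\\
\hline
Belle measurement&1.01&(in $\xi$)\\
$\rho\pi$ fraction $x$&0.20&0.78\\
Axial shape above the cut&(in $\xi$)&0.36\\
Axial shape below the cut&0.27&0.27\\
$\xi$&0.12&0.25\\
Axial--$IB$ interference at small $s$&0.20&--\\
$\omega$ peak&0.10&0.06\\
Vector, off peak&0.20&0.07\\
Higher orders&0.29&0.11\\
\hline
Sum in quadrature&1.15&0.95\\
\hline
\end{tabular}
\caption{Uncertainties, in units of $10^{-6}$.}\label{TabE}
\end{table}

Our values are compatible with eq.~(\ref{old}), whose combined errors are $4.2\cdot10^{-6}$ and $6.1\cdot10^{-6}$. Above the cut we predict $B_\mu^>=(4.2\pm0.7)\cdot10^{-6}$. This satisfies the inequality $B_\mu^>\le B_e^>$, which holds for any form factors because $\rho_\mu\le\rho_e$. A measurement of the $e^+e^-$ mass spectrum above the cut would separate the $\rho$ peak from the pairs of low mass. It would thus determine $x$ and $\xi$ independently and reduce the largest error on $B_\mu$.

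\section{Conclusions}\label{Concl}

We have obtained the double-differential $\tau^-\to\pi^-\nu_\tau\ell^+\ell^-$ rate in closed form for arbitrary form factors. We evaluated it with a resonance parametrization that has the chiral low-energy limit and is normalized to the measured $\omega\pi$ and $3\pi$ decays of the $\tau$. The one remaining parameter was fixed with the Belle measurement, and its value agrees with the radiative width of the $a_1$.

The results are $BR(\tau^-\to\pi^-\nu_\tau e^+e^-)=(2.17\pm0.12)\cdot10^{-5}$ and $BR(\tau^-\to\pi^-\nu_\tau\mu^+\mu^-)=(5.4\pm1.0)\cdot10^{-6}$. The muon mode lies only a factor of two below the present limit, and about a quarter of its events should form a narrow $\omega$ peak. It is therefore a realistic target for Belle II.

\section*{Appendix}

Here we derive eqs.~(\ref{master}) and (\ref{h}). In the rest frame of $P$ we choose
\begin{equation}
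k=(k_0,0,0,\kappa),\qquad p_\tau=(E,q_0\vec n),\qquad q=q_0(1,\vec n),\qquad \vec n=(\sin\theta,0,c),
\end{equation}
with $c=\cos\theta$, so that $D=d\,(\zeta-c)$. The lepton current is conserved, so only three polarizations contribute. They are $\epsilon_\lambda^*=(0,\vec e_\lambda)$ with $\vec e_\lambda=(1,-i\lambda,0)/\sqrt2$ for $\lambda=\pm$, and $\epsilon_0=(\kappa,0,0,k_0)/\sqrt s$.

Let $\chi_+=(\cos\frac\theta2,\sin\frac\theta2)^T$ and $\chi_-=(-\sin\frac\theta2,\cos\frac\theta2)^T$. Since $E-q_0=W$ and $E+q_0=M^2/W$, the chiral components of the $\tau$ spinors of helicity $+$ and $-$ are
\begin{equation}
(u_L,u_R)_+=\Big(\sqrt W,\frac M{\sqrt W}\Big)\chi_+,\qquad (u_L,u_R)_-=\Big(\frac M{\sqrt W},\sqrt W\Big)\chi_- .
\end{equation}
If $X$ denotes the curly bracket in eq.~(\ref{amp}), then $\bar u(q)(1+\gamma_5)Xu=2\sqrt{2q_0}\,\chi_-^\dagger(Xu)_R$.

For a transverse photon, $p\cdot\epsilon^*=0$, $2p_\tau\cdot\epsilon^*=-\sqrt2\,q_0\sin\theta$ and $\sigma_3\,\vec\sigma\cdot\vec e_\lambda=-\lambda\,\vec\sigma\cdot\vec e_\lambda$. Therefore
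\begin{equation}
(Xu)_R=H_\lambda\,\vec\sigma\cdot\vec e_\lambda\,u_L+\frac{FM}{D}\left[\sqrt2\,q_0\sin\theta-(k_0-\lambda\kappa)\,\vec\sigma\cdot\vec e_\lambda\right]u_R .
\end{equation}
For a longitudinal photon, $\slashed k\slashed\epsilon_0$ acts on $u_R$ as $-\sqrt s\,\sigma_3$. We also have $p\cdot\epsilon_0=W\kappa/\sqrt s$ and $2p_\tau\cdot\epsilon_0=[k_0D-s(2E-k_0)]/(\kappa\sqrt s)$. Therefore
\begin{equation}
(Xu)_R=(H_S+H_0\sigma_3)\,u_L+FM\sqrt s\left(S-\frac{\sigma_3}{D}\right)u_R,\qquad S=\frac{2E-k_0}{\kappa D}-\frac{2W-k_0}{\kappa(t-m^2)} .
\end{equation}
The matrix elements we need are
\begin{equation}
\chi_-^\dagger\vec\sigma\cdot\vec e_\lambda\chi_+=\frac{c+\lambda}{\sqrt2},\quad
\chi_-^\dagger\vec\sigma\cdot\vec e_\lambda\chi_-=-\frac{\sin\theta}{\sqrt2},\quad
\chi_-^\dagger\sigma_3\chi_+=-\sin\theta,\quad
\chi_-^\dagger\sigma_3\chi_-=-c .
\end{equation}
We write $\mathcal M=-2ieG_FV_{ud}\sqrt{2q_0/W}\;T$, and label $T$ by the photon and $\tau$ helicities. The six amplitudes are
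\begin{align}
T_{\lambda+}&=W\,\frac{c+\lambda}{\sqrt2}\left[H_\lambda-\frac{FM^2(k_0-\lambda\kappa)}{WD}\right],\nonumber\\
T_{\lambda-}&=-M\,\frac{\sin\theta}{\sqrt2}\left[H_\lambda-\frac{FW(2q_0+k_0-\lambda\kappa)}{D}\right],\nonumber\\
T_{0+}&=-W\sin\theta\left[H_0-\frac{FM^2\sqrt s}{WD}\right],\label{T}\\
T_{0-}&=M\left[H_S-cH_0+FW\sqrt s\left(S+\frac cD\right)\right].\nonumber
\end{align}

Let $\langle\cdots\rangle=\frac12\int_{-1}^1dc\,(\cdots)$ and $I=\langle\sum|T|^2\rangle$. The spin-averaged squared amplitude is $4e^2G_F^2|V_{ud}|^2(q_0/W)\sum|T|^2$, and the three-body measure is $2q_0\kappa\,dt\,dc/(256\pi^3M^3)$. Including the conversion factor, we obtain eq.~(\ref{master}) with $I$ in place of the square bracket.

Now regard $T$ as a vector with squared norm $I$. The vectors that multiply $H_+$, $H_-$, $H_0$ and $H_S$ in eq.~(\ref{T}) are mutually orthogonal. This is clear for different photon helicities, and for $H_0$ and $H_S$ it follows from $\langle c\rangle=0$. Their squared norms are $w$, $w$, $w$ and $M^2$. The components of the $IB$ vector along them are $-h_+$, $-h_-$, $-h_0$ and $-h_S$, where
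\begin{align}
wh_\pm&=FM^2W\left\langle\frac{(k_0\mp\kappa)(1\pm c)+q_0(1-c^2)}{D}\right\rangle,\nonumber\\
wh_0&=FM^2W\sqrt s\left\langle\frac1D+cS\right\rangle,\qquad h_S=-FW\sqrt s\left\langle S+\frac cD\right\rangle .
\end{align}
Eq.~(\ref{h}) follows from $\langle1/D\rangle=Q_0/d$, $\langle c/D\rangle=Q_1/d$ and $\langle(1-c^2)/D\rangle=2(Q_0-Q_2)/(3d)$.

The part of the $IB$ vector orthogonal to the four directions has squared norm
\begin{equation}\label{R}
R=I_{IB}-w\,(h_+^2+h_-^2+h_0^2)-M^2h_S^2\ge0,
\end{equation}
where
\begin{align}
\frac{I_{IB}}{F^2M^2}=\Bigg\langle&\sum_{\lambda=\pm}\frac{M^2(c+\lambda)^2(k_0-\lambda\kappa)^2+t\,(1-c^2)(2q_0+k_0-\lambda\kappa)^2}{2D^2}\nonumber\\
&+\frac{M^2s\,(1-c^2)}{D^2}+ts\left(S+\frac cD\right)^2\Bigg\rangle .
\end{align}
This average is elementary, since $\langle c^n/D^2\rangle=-d^{-1}\partial_\zeta\langle c^n/D\rangle$. Pythagoras' theorem then gives the square bracket of eq.~(\ref{master}).

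We close with three checks. First, for $\kappa\to0$ the functions $h_+$, $h_-$ and $h_0$ all tend to $FM^2(W\sqrt s+\frac23Wq_0)/(wD)$, as rotational invariance requires. Second, for $s=0$ and $m\to0$ we recover the known real-photon spectrum \cite{DF},
\begin{equation}\label{IBreal}
\frac1{B_0}\frac{dB_{IB}}{dz}=\frac{\alpha}{2\pi z}\left[-4+5z-z^2+(z^2-2z-2)\ln z\right].
\end{equation}
Third, for $\xi=0$ the real-photon axial--$IB$ interference is $-0.56\cdot10^{-3}B_0$. Ref.~\cite{Fink} quotes about $-0.6\cdot10^{-3}$ of the non-radiative rate for the same parametrization.

\end{document}
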